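\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\WP}{\textsc{WeakPar}}
\newcommand{\Par}{\textsc{Par}}
\newcommand{\Qb}{\operatorname{Q}_2}
\newcommand{\Rb}{\operatorname{R}_2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\begin{document}

\title{The Quantum Exponent of Weak Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Weak Parity}, an algorithm must compute the parity of $n$ bits with bounded error, but only on a $1/2+\varepsilon$ fraction of the inputs. Aaronson, Ambainis, Balodis, and Bavarian gave a quantum algorithm making $O(n/\sqrt{\log(1/\varepsilon)})$ queries, and a lower bound of $\Omega(n/\log(1/\varepsilon))$. Huang's theorem later closed the gap when $\varepsilon=2^{-\Omega(n)}$. We show that their algorithm has the right exponent: for every fixed $\eta>0$, any quantum algorithm needs $\Omega(n/(\log^{1/2+\eta}(1/\varepsilon)\log^2 n))$ queries. The main tool is a shrinkage theorem for quantum algorithms under random restrictions, which gives a pointwise approximation and fails with exponentially small probability. We also reduce the randomized problem, up to constant factors, to the case $\varepsilon=2^{-n}$. With a recent theorem of Kothari, this gives a randomized lower bound of $\Omega(n/\log^{0.4852}(1/\varepsilon))$.
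\end{abstract}

\section{Introduction}

For $x\in\{\pm1\}^n$, let $\Par(x)\in\{0,1\}$ be the parity of the number of $-1$'s in $x$. Computing it takes $n$ randomized queries, or $n/2$ quantum queries \cite{bbcmw,fggs}. Aaronson, Ambainis, Balodis, and Bavarian \cite{aabb} asked how much can be saved if the algorithm is only responsible for a bare majority of the inputs.

\begin{problem}[\textsc{Weak Parity}, or $\WP_{n,\varepsilon}$]
Give a query algorithm whose acceptance probability $p$ satisfies $|p(x)-\Par(x)|\le1/3$ for all $x$ in some set $A\subseteq\{\pm1\}^n$ with $|A|\ge(1/2+\varepsilon)2^n$. Nothing is required of $p$ outside $A$.
\end{problem}

We write $\Rb$ and $\Qb$ for the worst-case numbers of randomized and quantum queries needed. Throughout, $2^{-n}\le\varepsilon\le1/4$ and
\[
K:=\lfloor\log_2(1/\varepsilon)\rfloor .
\]
Here is where the problem stood.

\begin{enumerate}
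\item[(i)] Split the input into $K$ blocks and take the OR of the block parities. This agrees with $\Par$ on a $1/2+2^{-K}$ fraction of the inputs, so Grover's algorithm gives $\Qb=O(n/\sqrt K)$. An AND/OR tree in place of OR gives $\Rb=O(n/K^{0.246})$ \cite{aabb}.

\item[(ii)] Both complexities are $\Omega(n/K)$ \cite{aabb}. The factor $K$ is the price of reducing the error below $\varepsilon$.

\item[(iii)] Huang's proof of the Sensitivity Conjecture \cite{huang}, in the spectral form used by Aaronson, Ben-David, Kothari, Rao, and Tal \cite{abkrt}, implies $\Qb=\Omega(\sqrt n)$. This is optimal when $K=\Theta(n)$.

\item[(iv)] Kothari's recent lower bound for evasive functions \cite{kothari} implies $\Rb=\Omega(n^{0.5148})$.

\item[(v)] The bounds in (iii) and (iv) do not grow with $\varepsilon$, and the obvious robust version of Huang's theorem is false. Let $n$ be a power of $2$, and let $A$ consist of the odd strings and the extended Hamming code. Then $\varepsilon=1/(2n)$, yet $A$ induces a disjoint union of stars, whose largest eigenvalue is only $\sqrt n$.
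\end{enumerate}

The best quantum lower bound was therefore $\Omega(\max\{n/K,\sqrt n\})$. At $K=\sqrt n$, for example, the answer could have been anything from $n^{1/2}$ to $n^{3/4}$. \textit{Can a quantum algorithm do substantially better than Grover search over block parities?} We show that it cannot.

\section{Our Results}

Our main result (Theorem \ref{main}) is that for every fixed $\eta\in(0,1/2]$,
\begin{equation}\label{headline}
\Qb(\WP_{n,\varepsilon})=\Omega\left(\frac{n}{K^{1/2+\eta}\log^2n}\right),
\end{equation}
and that the factor $\log^2 n$ can be dropped once $K\ge(\log n)^{1/\eta}$. In particular, for $\varepsilon=2^{-n^\alpha}$ with $0<\alpha<1$, the quantum query complexity is $n^{1-\alpha/2-o(1)}$. We do not obtain $\Omega(n/\sqrt K)$ exactly, and (\ref{headline}) improves on $\Omega(n/K)$ only when $K$ exceeds a fixed power of $\log n$.

First, in Section \ref{RAND}, we treat randomized algorithms, where the strategy is easiest to see. We prove that
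\[
\Rb(\WP_{n,\varepsilon})=\Theta\left(\frac nK\cdot\Rb(\WP_{K,2^{-K}})\right).
\]
So grouping the bits into blocks, as in (i), loses only a constant factor. It follows that $\Rb=\Omega(n/K^{0.4852})$, which exceeds the quantum complexity by a power of $K$. The proof restricts the input to a random subcube of dimension $O(K)$. With probability at least $\varepsilon$, the set $A$ still fills more than half of that subcube. We must therefore show that the algorithm shrinks there, except with probability less than $\varepsilon$.

A quantum algorithm has no computation paths to count, and Huang's theorem needs an approximation at \textit{every} point of the subcube. We deal with these two difficulties separately. In Section \ref{SWITCH}, we prove a switching lemma which says that $p$, and also its powers and derivatives, have small Fourier tails on the subcube. In Section \ref{DEGREE}, we show that these tail bounds force $p$ to be uniformly close to a low-degree polynomial. Section \ref{QUANT} puts the two together.

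The closest earlier result of the shape (\ref{headline}) that we know of is due to Impagliazzo and Kabanets \cite{ik}. They derived such bounds for de Morgan formulas from formula shrinkage. Bounding Fourier coefficients by random restrictions goes back to Linial, Mansour, and Nisan \cite{lmn}, and Gopalan et al.\ \cite{gstw} did so in terms of sensitivity. We obtain small failure probabilities by repeatedly fixing the variables responsible for a failure, which is the idea behind the multi-switching lemmas of Impagliazzo, Matthews, and Paturi \cite{imp} and H{\aa}stad \cite{hastad}. The potential in Lemma \ref{parseval} is in the spirit of the multiplicative adversary method \cite{spalek}.

Other restriction lemmas for quantum algorithms and bounded polynomials were proved by Aaronson, Ingram, and Kretschmer \cite{aik}, Agarwal and Ben-David \cite{ab}, Bhattacharya \cite{bhatt}, and Wang \cite{wang}. They were developed for oracle separations and for the Aaronson--Ambainis conjecture, and we do not use them.

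\section{Preliminaries}

\subsection{Subcubes}

The \textit{subcube} $(x,J)$ is the set of points that agree with $x$ outside $J\subseteq[n]$. The variables in $J$ are \textit{free}. A family $\G$ of subcubes is \textit{hereditary} if, for every $\sigma\in\G$ and every set $V$ of its free variables, some assignment to $V$ yields a subcube in $\G$. Call a subcube \textit{dense} if more than half of its points lie in $A$. By averaging, the dense subcubes form a hereditary family.

Given an integer $r\le n$, put $t:=r/n$. An \textit{$r$-random subcube} has $x$ uniform, and each $i$ placed in $J$ independently with probability $t$. A subcube is \textit{admissible} if it lies in $\G$ and $r/2\le|J|\le2r$.

\begin{lemma}\label{dense}
If $8\le r\le n$ and $\G$ is the family of dense subcubes, then an $r$-random subcube is admissible with probability at least $\varepsilon$.
\end{lemma}

\begin{proof}
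By Chebyshev's inequality, $|J|$ is in range with probability at least $1/2$. For each $J$, the density of $A$ in $(x,J)$ has mean at least $1/2+\varepsilon$. So it exceeds $1/2$ with probability at least $2\varepsilon$.
\end{proof}

\subsection{Polynomials}

We identify $u:\{\pm1\}^J\to\mathbb R$ with its multilinear extension $\sum_S\hat u(S)\prod_{i\in S}x_i$ to $\mathbb C^J$. Its norms $\|u\|_q$ refer to the uniform measure on the cube. Let $\partial_iu:=(u|_{x_i=1}-u|_{x_i=-1})/2$ and $\partial_S:=\prod_{i\in S}\partial_i$. The operator $\Av_Z$ averages over the variables in $Z$. For nonnegative functions, $\GM_Z$ takes the geometric mean over those variables. Define
\[
\W_L(u):=\Big(\sum_SL^{|S|}\hat u(S)^2\Big)^{1/2},\qquad M_\rho(u):=\max\{|u(y)|:y\in\mathbb C^J,\ |y_i|\le\rho\text{ for all }i\}.
\]
We use $M_\rho$ for arbitrary polynomials as well.

We need two classical facts. Hypercontractivity says that $\|u\|_4\le\W_3(u)$ \cite[Chapter 9]{od}. Hadamard's three-circles theorem says that if $g$ is analytic on an annulus, with values in a normed space, then $\ln\max_{|\tau|=s}\|g(\tau)\|$ is convex in $\ln s$.

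\begin{lemma}\label{poly}
For $u:\{\pm1\}^J\to\mathbb R$, we have $M_\rho(u)\le(1+\rho)^{|J|}\|u\|_\infty$ and $M_{1/2}(u)^2\le\|u\|_\infty M_3(u)$.
\end{lemma}

\begin{proof}
The first bound follows from $u(y)=\sum_xu(x)\prod_j(1+x_jy_j)/2$. For the second, write $y=a+ib$ with $a,b\in[-1/2,1/2]^J$, and let $g(\xi):=u(a+b(\xi+1/\xi)/2)$. Then $|g|\le\|u\|_\infty$ on $|\xi|=1$, and $|g|\le M_3(u)$ on $|\xi|=6$. Since $u(y)=g((1+\sqrt2)i)$ and $(1+\sqrt2)^2<6$, the three-circles theorem applies.
\end{proof}

\subsection{Quantum Algorithms}

A \textit{$q$-query amplitude} is a real-valued function of the form
\[
u(x)=V_qO_q(x)V_{q-1}\cdots O_1(x)V_0 .
\]
Here the $V_j$ are matrices of norm at most $1$, with $V_0$ a column and $V_q$ a row. Each $O_j(x)$ is diagonal, with entries from $\{1,x_1,\ldots,x_n\}$. Amplitudes are bounded by $1$, and the acceptance probability of a $T$-query quantum algorithm is a $2T$-query amplitude.

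The $q$-query amplitudes are closed under fixing or negating variables, changing sign, and averaging (take a direct sum). Hence they are closed under $\partial_S$ and $\Av_Z$. A product of $k$ of them is a $kq$-query amplitude.

\subsection{Huang's Theorem}

Huang \cite{huang} showed that the adjacency matrix $\mathsf A$ of the $m$-cube has a symmetric signing with a $2^{m-1}$-dimensional eigenspace of eigenvalue $\sqrt m$. The next lemma is essentially from \cite{abkrt}. We include a proof since our functions are partial.

\begin{lemma}\label{huang}
Let $p$ solve \textsc{Weak Parity} with success set $A$, and let $\sigma$ be a dense subcube with $m$ free variables. If a polynomial $f$ of degree $d$ satisfies $|f-p|\le1/12$ on $\sigma$, then $d\ge\sqrt m/13$.
\end{lemma}

\begin{proof}
By counting dimensions, Huang's eigenspace contains a unit vector supported on $A\cap\sigma$. Write its entrywise absolute value as $\xi_0+\xi_1$, where $\xi_j$ is supported on the points of parity $j$. Then $\langle\xi_1,\mathsf A\xi_0\rangle\ge\sqrt m/2$ and $\|\xi_0\|\|\xi_1\|\le1/2$. Along an edge inside $A$, the value of $f$ at the odd end exceeds its value at the even end by at least $1/6$. Viewing $f$ as a diagonal matrix, we get $\|f\mathsf A-\mathsf Af\|\ge\sqrt m/6$.

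In the Fourier basis, $\mathsf A$ has eigenvalues $m-2|S|$, and $f$ changes $|S|$ by at most $d$. So $e^{is\mathsf A}fe^{-is\mathsf A}$ is a trigonometric polynomial in $s$ of degree at most $2d$ and norm at most $13/12$. Bernstein's inequality gives $\|f\mathsf A-\mathsf Af\|\le13d/6$.
\end{proof}

\section{Randomized Lower Bound via Switching}\label{RAND}

\begin{theorem}\label{rand}
Let $w(m):=\Rb(\WP_{m,2^{-m}})$. Then $\Rb(\WP_{n,\varepsilon})=\Theta(w(K)\,n/K)$.
\end{theorem}

\begin{proof}
The upper bound is the block construction of \cite[Section 4]{aabb}. For the lower bound, take an algorithm making $T$ queries, none of them repeated. If $4K>n$, then restricting to a dense subcube of dimension $K$ gives $T\ge w(K)$, which suffices.

Otherwise let $r:=4K$ and $d:=\lceil400tT\rceil+5$. Call a subcube \textit{shallow} if, on each of its points, the algorithm queries $d$ or more free variables with probability at most $1/10$. Call $(x,J)$ \textit{bad} if it is admissible but contains no dense shallow subcube with at least $r/4$ free variables. We claim that an $r$-random subcube is bad with probability at most $2^{1-r}$.

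A \textit{history} $h$ is a sequence of pairs $(W_j,g_j)$, where the $W_j$ are disjoint sets of size $d$ and $g_j$ is an assignment to $W_j$. Let $V(h):=\bigcup_jW_j$. Hard-wire $g_1,\ldots,g_{j-1}$ into the algorithm, and define
\[
\omega_j(x):=\sum_{z\in\{\pm1\}^{W_j}}\Pr[\text{it queries all of $W_j$, when run on $x$ with $x_{W_j}$ replaced by $z$}].
\]
Put $\wt(h):=\prod_j10\,\omega_j(x)$ and
\[
X:=\sum_{h:\,V(h)\subseteq J}16^{|V(h)|}\wt(h).
\]

Suppose $(x,J)$ is bad. We grow a tree of histories from the empty one, keeping dense the subcube obtained by applying the $g_j$. If $|V(h)|\le r/4$, that subcube is not shallow, as witnessed by some point $z$. Consider a run on $z$ whose first $d$ free queries form the set $W$. With the same random choices, the run on $x$ with $x_W$ replaced by $z_W$ also queries all of $W$. So the next factor $\omega$, summed over all $d$-sets $W$ of free variables, exceeds $1/10$. For each $W$, create one child of $h$, choosing $g$ to preserve density. The children then have total weight at least $\wt(h)$. Hence the leaves have total weight at least $1$. Each leaf has $|V(h)|>r/4$, so $X\ge2^r$.

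On the other hand, for fixed $x$ we have $\E_JX=\sum_h(16t)^{|V(h)|}\wt(h)$. In a single decision tree, a pair $(W,z)$ counted by $\omega$ is determined by the $d$ times at which $W$ is queried and the $d$ answers. So $\omega$ sums to at most $2^d\binom Td$ over all $W$. There are $2^d$ choices of $g$. Hence the one-step extensions of a history together contribute at most
\[
10\,(64t)^d\binom Td\le10\,(64etT/d)^d\le1/2
\]
times as much as the history itself. Thus $\E X\le2$, and Markov's inequality proves the claim.

Since $2^{1-r}<\varepsilon$, Lemma \ref{dense} now yields a dense shallow subcube with at least $K$ free variables. Fix variables until exactly $K$ are free, preserving density, and stop the algorithm after $d$ free queries. Its error on $A$ is at most $1/3+1/10<1/2$. After amplification we get $w(K)=O(d)=O(tT+1)$. Finally, $tT=\Omega(1)$ by the $\Omega(n/K)$ bound of \cite{aabb}.
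\end{proof}

Kothari \cite[Theorem 3 and Remark 5]{kothari} proved that a partial Boolean function on $m$ bits with deterministic query complexity $m$ has randomized query complexity $\Omega(m^{0.5148})$. This applies to parity on more than half of the $m$-cube. Indeed, an adversary can keep the current subcube dense, and then both points that survive $m-1$ queries lie in the domain. So $w(m)=\Omega(m^{0.5148})$, and Theorem \ref{rand} gives the following.

\begin{corollary}
$\Rb(\WP_{n,\varepsilon})=\Omega(n/K^{0.4852})$.
\end{corollary}

\section{A Switching Lemma for Quantum Algorithms}\label{SWITCH}

In this section and the next, $p$ is the acceptance probability of a $T$-query quantum algorithm. Fix $\eta\in(0,1/2]$ and an integer $32\le r\le n$, and set
\[
L:=r^\eta+100\log_2n,\qquad\kappa:=128\,LtT+5\ln n .
\]
The parameter $\kappa$ plays the role that $d$ played above.

\subsection{Regular Subcubes}

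A small Fourier tail for $p$ says little about the individual points of a subcube. We therefore ask for small tails for a whole family of functions built from $p$.

A \textit{step} consists of disjoint sets $Y,Z$ of variables, an assignment $g$ to $Y$, an integer $1\le k\le r$, and sets $S_1,\ldots,S_k\subseteq Z$. It acts on functions on the cube by
\[
u\ \longmapsto\ \prod_{j=1}^k\Av_Z\partial_{S_j}(u|_g).
\]
Its \textit{multiplicity} is $k$, and its \textit{size} is $1+|Y|+|Z|+\sum_j|S_j|$. For example, $u\mapsto u^k$ is a step of size $1$, and $u\mapsto\partial_Uu$ is a step of multiplicity $1$ and size $1+2|U|$.

A \textit{recipe} $\Pi$ is a finite, possibly empty, sequence of steps. Let $N(\Pi)$ be the product of their multiplicities, $\ell(\Pi)$ the sum of their sizes, and $\supp\Pi$ the union of their sets $Y$ and $Z$. The function $\Pi p$ is a $2TN(\Pi)$-query amplitude that does not depend on the variables in $\supp\Pi$. The \textit{cost} of $\Pi$ is
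\[
c(\Pi):=N(\Pi)\,\kappa+3\,\ell(\Pi)\ln r .
\]
Call a subcube $\sigma$ \textit{regular} if $\W_L(\Pi(p|_\sigma))\le e^{c(\Pi)}$ for every recipe $\Pi$ supported on its free variables.

\begin{proposition}\label{switch}
Let $\G$ be hereditary. Except with probability $2^{1-r}$, an $r$-random subcube is either inadmissible or contains a regular subcube in $\G$ with at least $r/4$ free variables.
\end{proposition}

The proof follows that of Theorem \ref{rand}, with squared derivatives in place of query probabilities. The new difficulty is that the factor produced in one round depends on the variables fixed in later rounds. We handle this by taking geometric means over those variables.

\subsection{Geometric Means}

The first lemma will replace the bound $2^d\binom Td$.

\begin{lemma}\label{parseval}
Let $u$ be a $q$-query amplitude, let $H:\{\pm1\}^n\to[0,\infty)$ be arbitrary, and let $s\ge0$. Then
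\[
\sum_{W\subseteq[n]}s^{|W|}\,\E\big[\GM_W(H)\,(\partial_Wu)^2\big]\le(1+s)^q\,\E H .
\]
\end{lemma}

\begin{proof}
For a vector-valued function $\psi$, let
\[
\Phi(\psi):=\sum_Ws^{|W|}\,\E\big[\GM_W(H)\,\|\partial_W\psi\|^2\big].
\]
This is at most $\E H$ for the constant function $V_0$. It does not increase under contractions, and it is additive over the coordinates of $\psi$. So it suffices to show that $\Phi(x_i\psi)\le(1+s)\Phi(\psi)$.

Terms with $i\notin W$ are unchanged. For $W=W'\cup\{i\}$ with $i\notin W'$, let $\phi_\pm$ and $h_\pm$ be the restrictions of $\partial_{W'}\psi$ and $\GM_{W'}(H)$ to $x_i=\pm1$. Multiplying $\psi$ by $x_i$ changes $\partial_W\psi$ from $(\phi_+-\phi_-)/2$ to $(\phi_++\phi_-)/2$. So the $W$ term increases by
\[
s^{|W|}\,\E\big[\sqrt{h_+h_-}\,\operatorname{Re}\langle\phi_+,\phi_-\rangle\big]\le s\cdot s^{|W'|}\,\E\left[\frac{h_+\|\phi_+\|^2+h_-\|\phi_-\|^2}{2}\right],
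\]
which is $s$ times the $W'$ term.
\end{proof}

A single zero destroys a geometric mean, so we smooth slightly. Let $x^F$ denote $x$ with the coordinates in $F$ flipped, and define
\[
\omega_{u,W}(x):=\E_F\big[(\partial_Wu)(x^F)^2\big],
\]
where $F$ contains each $i\in[n]$ independently with probability $1/(n+1)$. Lemma \ref{parseval} still holds with $\omega_{u,W}$ in place of $(\partial_Wu)^2$, because $x\mapsto u(x^F)$ is a $q$-query amplitude for each $F$. The second lemma shows that a large Fourier tail survives the geometric mean.

\begin{lemma}\label{smallball}
For every $u:\{\pm1\}^n\to\mathbb R$ and every subcube $\sigma=(x,J)$,
\[
\sum_{W\subseteq J}(2L)^{|W|}\,\GM_J(\omega_{u,W})(x)\ \ge\ n^{-4}\,\W_L(u|_\sigma)^2 .
\]
\end{lemma}

\begin{proof}
Write $f:=u|_\sigma$. Fix $W\subseteq J$, and let $v:=\partial_Wf$ have homogeneous parts $v_j$. For a point $z$ of $\sigma$, regarded as an element of $\{\pm1\}^J$, consider
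\[
g(\tau):=v(\tau z)=\sum_{F\subseteq J}\Big(\frac{1+\tau}2\Big)^{|J|-|F|}\Big(\frac{1-\tau}2\Big)^{|F|}v(z^F).
\]
Each set $F$ has probability at least $e^{-1}n^{-|F|}$ in the definition of $\omega_{u,W}$. So for $|\tau-1|=1/n$, Cauchy--Schwarz gives
\[
|g(\tau)|^2\le e\sum_F(4n)^{-|F|}\cdot\sum_Fn^{-|F|}v(z^F)^2\le10\,\omega_{u,W}(z).
\]
For $|\tau-1|=2$, we have $|g(\tau)|^2\le(\sum_j3^j|v_j(z)|)^2\le\frac43\sum_j36^jv_j(z)^2$.

Now $g(0)=\hat f(W)$. Apply the three-circles theorem around $\tau=1$, and take the geometric mean over $z$. With $\alpha:=1/\log_2(2n)$, we obtain
\[
\hat f(W)^2\le10\,\GM_J(\omega_{u,W})(x)^{\alpha}\;\W_{36}(\partial_Wf)^{2(1-\alpha)} .
\]
Since $L\ge100\log_2n$, we have $L\le(2L)^\alpha(L-36)^{1-\alpha}$. Also,
\[
\sum_W(L-36)^{|W|}\,\W_{36}(\partial_Wf)^2=\W_L(f)^2 .
\]
Let $\Sigma$ be the sum in the statement. H\"older's inequality gives $\W_L(f)^2\le10\,\Sigma^\alpha\,\W_L(f)^{2(1-\alpha)}$. The lemma follows, because $10^{1/\alpha}\le n^4$ for $n\ge32$.
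\end{proof}

\subsection{Proof of Proposition \ref{switch}}

A \textit{history} $h$ is now a sequence of triples $(\Pi_j,W_j,g_j)$. Here $\Pi_j$ is a recipe with $|\supp\Pi_j|\le2r$, the set $W_j$ is nonempty, and $g_j$ is an assignment to $W_j\cup\supp\Pi_j$. All the sets $W_j$ and $\supp\Pi_j$ must be pairwise disjoint, and $V(h)$ is their union. Let
\[
u_j:=\Pi_j(p|_{g_1,\ldots,g_{j-1}}),\qquad\omega_j:=\omega_{u_j,W_j},\qquad\lambda_j:=2n^4e^{-2c(\Pi_j)}(2L)^{|W_j|}.
\]
Note that $\omega_j$ does not depend on any variable used in rounds $1,\ldots,j$. Put
\[
\wt(h):=\prod_j\lambda_j\GM_J(\omega_j)(x),\qquad X:=\sum_{h:\,V(h)\subseteq J}16^{|V(h)|}\wt(h).
\]

Suppose $(x,J)$ violates the conclusion. Grow a tree of histories, keeping in $\G$ the subcube $\sigma_h$ obtained by applying the $g_j$. If $|V(h)|\le r/4$, then $\sigma_h$ is irregular, as witnessed by some recipe $\Pi$. Let $u$ be the result of applying $\Pi$ to $p$ with the $g_j$ substituted. By Lemma \ref{smallball} applied to $\sigma_h$,
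\[
\sum_{W\subseteq J\setminus V(h)}(2L)^{|W|}\GM_J(\omega_{u,W})(x)\ge n^{-4}e^{2c(\Pi)} .
\]
The term $W=\emptyset$ is at most $1$, which is less than half of the right side. Terms with $W$ meeting $\supp\Pi$ vanish. For every other $W$, create one child of $h$, choosing $g$ so as to stay in $\G$. The children have total weight at least $\wt(h)$. As before, it follows that $X\ge2^r$.

It remains to show that $\E X\le2$. Let $H_h:=\GM_{V(h)}(\prod_j\omega_j)$. By the AM--GM inequality over the remaining variables of $J$,
\[
\E X\le\sum_h\mu(h),\qquad\text{where}\quad\mu(h):=(16t)^{|V(h)|}\,\E[H_h]\prod_j\lambda_j .
\]
Suppose $h'$ extends $h$ by $(\Pi,W,g)$, and let $u$ be the corresponding amplitude. Then $H_{h'}=\GM_W(H')\,\omega_{u,W}$, where $H':=\GM_{\supp\Pi}(H_h)$ satisfies $\E H'\le\E H_h$. There are $2^{|W|+|\supp\Pi|}$ choices of $g$. We sum over $W$ using Lemma \ref{parseval} with $s=64Lt$, for which $(1+s)^{2TN(\Pi)}\le e^{N(\Pi)\kappa}$. This gives
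\[
\sum_{h'}\mu(h')\le\mu(h)\cdot2n^4e^{-\kappa}\sum_\Pi r^{-6\ell(\Pi)}(32t)^{|\supp\Pi|}.
\]

Given its support, a recipe of size $\ell$ is described by a word of length $\ell$. Each letter starts a step of some multiplicity, fixes a variable, or puts a variable into $Z$ or some $S_j$. There are at most $r^3$ possible letters. Since $|\supp\Pi|\le\ell(\Pi)$, the sum over $\Pi$ is at most
\[
\sum_{\ell\ge0}r^{-3\ell}\sum_{m\le\ell}\binom nm(32t)^m\le e\sum_{\ell\ge0}(32/r^2)^\ell\le4 .
\]
As $e^{-\kappa}\le n^{-5}$, we get $\sum_{h'}\mu(h')\le\mu(h)/2$. The empty history has $\mu=1$, so $\E X\le2$. Markov's inequality completes the proof. \qed

\section{From Fourier Tails to Uniform Approximation}\label{DEGREE}

There is no randomness in this section. We fix a regular subcube with free set $J$, where $|J|\le2r$, and regard $p$ as a function on $\{\pm1\}^J$. All recipes are supported on $J$. We assume that $r$ is sufficiently large in terms of $\eta$.

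\begin{proposition}\label{analytic}
There is a constant $C$, depending only on $\eta$, such that $M_2(p)\le e^{C\kappa}$.
\end{proposition}

\subsection{Derivatives Are Small Everywhere}

Regularity bounds derivatives on average. By applying it to their powers, we can bound them at every point. Let $\gamma:=\frac\eta4e^{-2/\eta}$.

\begin{lemma}\label{heavy}
For every recipe $\Pi$ and every $U\subseteq J$, we have $\|\partial_U\Pi p\|_\infty\le e^{c(\Pi)}r^{-\gamma|U|}$.
\end{lemma}

\begin{proof}
Let $v:=\partial_U\Pi p$. We may assume that $U\ne\emptyset$ and $v\ne0$. Put $a_j:=\ln\|v\|_{2^{j+1}}-c(\Pi)$. Regularity gives $a_0\le-\frac\eta2|U|\ln r$.

For $\beta=2^j\le r$, the function $v^\beta$ comes from a recipe of cost at most $\beta c(\Pi)+6(|U|+1)\ln r$. Let $\vartheta:=\ln3/(\eta\ln r)$. By hypercontractivity and H\"older's inequality,
\[
\|v^\beta\|_4\le\W_3(v^\beta)\le\|v^\beta\|_2^{1-\vartheta}\,\W_{r^\eta}(v^\beta)^\vartheta .
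\]
Regularity bounds the last factor, and we get
\[
a_{j+1}\le(1-\vartheta)a_j+6\vartheta(|U|+1)2^{-j}\ln r .
\]
At $j=\lceil\log_2r\rceil$ we have $(1-\vartheta)^j\ge e^{-2/\eta}$. We also have $\|v\|_\infty\le2\|v\|_{2^{j+1}}$, because the cube has at most $2^{2r}$ points. Therefore
\[
\ln\|v\|_\infty\le c(\Pi)-2\gamma|U|\ln r+\frac{12\ln3}{\eta}(|U|+1)+\ln2 .
\]
For large $r$, this implies the lemma.
\end{proof}

\subsection{Taking Roots}

Let $k:=\lceil r^{\gamma/32}\rceil$. For an integer $h\ge0$, let $P_h(a,C)$ be the statement that
\[
M_{r^a}(\Pi p)\le e^{C\,c(\Pi)}\qquad\text{for every recipe $\Pi$ with }N(\Pi)\ge k^h .
\]
This is trivial for large $h$, and we will work down to $h=0$. If multilinear extension commuted with products, we could just take $k$th roots. It fails to commute because of the relations $x_i^2=1$. We use Lemma \ref{heavy} to show that these relations are seldom needed.

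\begin{lemma}\label{root}
Let $0<a\le\gamma/32$ and $C\ge1$, and put $\theta:=a/(24+36C)$. If $r$ is sufficiently large in terms of $\eta$, $a$, and $C$, then $P_{h+1}(a,C)$ implies $P_h(a\theta/2,\,C+1)$.
\end{lemma}

\begin{proof}
Let $u:=\Pi p$ with $N(\Pi)\ge k^h$, and assume $u\ne0$. Put $\Lambda:=r^{a/4}$ and $\rho:=r^{a\theta/2}$. We need to bound $M_\rho(u)$. Throughout, $\zeta$ is uniform on the torus $\{\zeta\in\mathbb C^J:|\zeta_i|=1\text{ for all }i\}$, and norms of functions of $\zeta$ refer to that measure.

\medskip\noindent\textbf{Step 1: Removing influential variables.}
For multilinear $v$ and $\tau>0$, define
\[
B_\tau(v):=\max_{y\in\mathbb C^J,\ |y_i|\le1}\ \|v(\tau y+\tau\Lambda\zeta)\|_{2k}.
\]
Then $M_\tau(v)\le B_\tau(v)\le M_{(1+\Lambda)\tau}(v)$. By the maximum principle and the three-circles theorem, $\ln B_\tau(v)$ is nondecreasing and convex in $\ln\tau$.

Choose $U\subseteq J$ to maximize $r^{\gamma|U|/8}B_\rho(\partial_Uu)$. Let $v:=\partial_Uu$ and $B:=B_\rho(v)$. Fix a point $y$ attaining $B$, and put $F(\zeta):=v(\rho y+\rho\Lambda\zeta)$. By the choice of $U$,
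\begin{equation}\label{choice}
M_\rho(u)\le r^{\gamma|U|/8}B,\qquad\|F\|_{2k}=B,\qquad\|\partial F/\partial\zeta_i\|_{2k}\le bB\quad\text{for all }i,
\end{equation}
where $b:=\rho\Lambda r^{-\gamma/8}$. Note that $\delta:=4k^2b^2\le16r^{-\gamma/8}$.

\medskip\noindent\textbf{Step 2: The power $F^k$ is nearly multilinear.}
Write $F^k=\sum_\nu c_\nu\zeta^\nu$, and draw the exponent vector $\nu$ with probability $|c_\nu|^2/B^{2k}$. Let $A_i:=|(\partial F/\partial\zeta_i)/F|$, and let $\E'$ denote expectation under the density $|F|^{2k}/B^{2k}$ on the torus. Since $F$ is multilinear, Parseval's identity for the first and second derivatives of $F^k$ gives
\[
\E\nu_i^2=k^2\,{\E}'A_i^2,\qquad\E\nu_i^2(\nu_i-1)^2\le k^4\,{\E}'A_i^4 .
\]
By (\ref{choice}), $\E'A_i^{2k}\le b^{2k}$. Also, $A_i^4\le4b^2A_i^2+(2b)^{4-2k}A_i^{2k}$ pointwise. Hence
\[
\E\nu_i^2(\nu_i-1)^2\le\delta\E\nu_i^2+\delta^24^{-k}.
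\]
Every integer $m\ge0$ satisfies $m^2\le m+m^2(m-1)^2$ and $(m-1)_+\le m^2(m-1)^2$. As $\delta\le1/2$, it follows that
\[
\E(\nu_i-1)_+\le2\delta\E\nu_i+4^{-k}.
\]
Let $\T$ be the linear map that multiplies $\zeta^\nu$ by $\prod_i2^{\nu_i}\Lambda^{-(\nu_i-1)_+}$. By Jensen's inequality,
\[
\frac{\|\T F^k\|_2^2}{B^{2k}}\ge\exp\Big((\ln4-4\delta\ln\Lambda)\sum_i\E\nu_i-2|J|4^{-k}\ln\Lambda\Big)\ge\frac14 .
\]
Thus
\begin{equation}\label{fock}
B^k\le2\,\|\T F^k\|_2 .
\end{equation}

\medskip\noindent\textbf{Step 3: An expansion, and a bound at large radius.}
Let $G(x):=v(x)^k$ for $x\in\mathbb C^J$, with no multilinear reduction. In each variable, use the basis
\[
\pi_0=1,\qquad\pi_1=x,\qquad\pi_m=(x^2-1)x^{m-2}\quad(m\ge2).
\]
Write $G=\sum_{s\ge0}G_s$, where $G_s$ collects the terms $\prod_i\pi_{m_i}(x_i)$ with $\sum_i(m_i-1)_+=s$. Define
\[
\Psi_s(\tau):=\T\big[G_s(\tau y+\tau\Lambda\zeta)\big].
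\]
This is a polynomial in $\tau\in\mathbb C$ with values in $L_2$ of the torus, and $\sum_s\Psi_s(\rho)=\T F^k$.

To bound $G_s$, group its terms by the set $I:=\{i:m_i\ge2\}$ and the values $(m_i)_{i\in I}$. There are at most $(2r)^s$ groups. Each group equals $\prod_{i\in I}\pi_{m_i}(x_i)$ times a multilinear polynomial $H$ in the other variables. Since $\pi_m(\pm1)=0$ for $m\ge2$, we can compute $H$ on the Boolean cube by extracting the coefficient of $\pi_{m_i}$ from $G$ for each $i\in I$.

For a univariate polynomial $f=\sum_jf_jx^j$ and $m\ge2$, the coefficient of $\pi_m$ is
\[
\frac{f(1)+(-1)^mf(-1)}2-\sum_{j\le m-2,\ j\equiv m\ (\mathrm{mod}\ 2)}f_j .
\]
Thus each variable in $I$ is either fixed to $\pm1$ or has a Taylor coefficient extracted. Extracting the coefficient of $x_i^j$ from a product of $k$ multilinear factors gives $\binom kj$ products. In each of them, $j$ factors are differentiated in $x_i$ and the rest are averaged over $x_i$.

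So $H$ is a linear combination of functions obtained from $v$ by one step of multiplicity $k$ and size at most $1+s$. The absolute values of the coefficients sum to at most $\prod_{i\in I}k^{m_i-1}=k^s$. Each of these functions comes from a recipe with $N\ge k^{h+1}$ and cost at most $kc(\Pi)+(6|U|+6+3s)\ln r$, so $P_{h+1}(a,C)$ applies to it. Moreover, $|\pi_m(x)|\le(2r^{2a})^{m-1}$ when $m\ge2$ and $|x|\le r^a$, and $4kr^{1+2a}\le r^2$. Altogether,
\[
M_{r^a}(G_s)\le r^{(2+3C)s}e^{kD},\qquad\text{where}\quad D:=C\,c(\Pi)+\frac{6C(|U|+1)\ln r}k .
\]
Since $\|\T\varphi\|_2\le\|\varphi(2\zeta)\|_2$ for every polynomial $\varphi$, and $(1+2\Lambda)r^{a/2}\le r^a$, we conclude that
\begin{equation}\label{outer}
\|\Psi_s(\tau)\|_2\le r^{(2+3C)s}e^{kD}\qquad\text{for }|\tau|=r^{a/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: A bound at radius $1$.}
We claim that
\begin{equation}\label{inner}
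\|\Psi_s(\tau)\|_2\le\Lambda^{-s}B_{240}(v)^k\qquad\text{for }|\tau|=1 .
\end{equation}
By Cauchy's estimate, it suffices to show that $\|\sum_s\lambda^s\Psi_s(\tau)\|_2\le B_{240}(v)^k$ whenever $|\lambda|=\Lambda$.

Let $\Delta$ be the map on univariate polynomials that multiplies $\pi_m$ by $\lambda^{(m-1)_+}$. The value of $\sum_s\lambda^s\Psi_s(\tau)$ at $\zeta$ is obtained from $G$ by applying, in each variable $x_i$, the functional
\[
\phi_i(f):=(\Delta f)(\tau y_i)+\Lambda\big[(\Delta f)(\tau y_i+2\tau\zeta_i)-(\Delta f)(\tau y_i)\big].
\]
We have $\phi_i(1)=1$ and $\phi_i(x-\tau y_i)=2\Lambda\tau\zeta_i$. For $|x|\le3$ we have $|\pi_j(x)|\le4^j$, and $x^j=\pi_j+\pi_{j-2}+\cdots$. So $|\Delta x^j|\le2\Lambda^{m-1}4^j$ there, whenever $j\le m$ and $m\ge1$. By the binomial theorem,
\[
|\phi_i((x-\tau y_i)^m)|\le(2\Lambda+1)\cdot2\Lambda^{m-1}5^m\le(30\Lambda)^m\qquad(m\ge1).
\]
Put $e_m:=\phi_i((x-\tau y_i)^m)/(120\Lambda)^m$, so that $|e_m|\le4^{-m}$. Then $1+2\operatorname{Re}\sum_{m=1}^ke_m\bar\xi^{\,m}$ is a probability density on the unit circle, and its $m$th moment is $e_m$ for $1\le m\le k$. If $\xi_i$ has this density, then $\phi_i(f)=\E f(\tau y_i+120\Lambda\xi_i)$ for every $f$ of degree at most $k$. Choosing the $\xi_i$ independently given $\zeta$, we get
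\[
\Big\|\sum_s\lambda^s\Psi_s(\tau)\Big\|_2^2\le\E_{\zeta,\xi}\,|v(\tau y+120\Lambda\xi)|^{2k}.
\]

After averaging over $\zeta$, the $\xi_i$ are still independent, and they have mean zero. Given $\xi$, draw each $\zeta_i'$ independently from the unit circle with density $1+\operatorname{Re}(\bar\xi_i\zeta'_i)$. Then $\E[\zeta_i'\mid\xi]=\xi_i/2$, and unconditionally $\zeta'$ is uniform on the torus. Because $v$ is multilinear,
\[
v(\tau y+120\Lambda\xi)=\E\big[v(\tau y+240\Lambda\zeta')\bigm|\xi\big].
\]
Jensen's inequality now bounds the $2k$th moment above by $B_{240}(v)^{2k}$. This proves (\ref{inner}).

\medskip\noindent\textbf{Step 5: Interpolation.}
Since $\rho=(r^{a/2})^\theta$, the three-circles theorem applied to (\ref{outer}) and (\ref{inner}) gives
\[
\|\Psi_s(\rho)\|_2\le\big(\Lambda^{-(1-\theta)}r^{(2+3C)\theta}\big)^s\,B_{240}(v)^{k(1-\theta)}e^{k\theta D}.
\]
As $\theta\le1/3$ and $(2+3C)\theta=a/12$, the quantity in parentheses is at most $r^{-a/12}\le1/2$. Summing over $s$ and using (\ref{fock}),
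\begin{equation}\label{self}
\ln B\le(1-\theta)\ln B_{240}(v)+\theta D+\frac{\ln4}k .
\end{equation}

Next we interpolate $B_\tau(v)$ at $\tau=240$ between $\tau=1/(4\Lambda)$ and $\tau=\rho$. The weight on the smaller radius is $\ln(\rho/240)/\ln(4\Lambda\rho)$. This tends to $2\theta/(1+2\theta)$, so it is at least $\theta$ for large $r$. By Lemma \ref{poly},
\[
B_{1/(4\Lambda)}(v)\le M_{1/2}(v)\le\sqrt{\|v\|_\infty B}.
\]
Hence $\ln B_{240}(v)\le\frac\theta2\ln\|v\|_\infty+(1-\frac\theta2)\ln B$. Substituting into (\ref{self}), and using $\|v\|_\infty\le1$,
\[
\ln B\le\frac{1-\theta}{3-\theta}\ln\|v\|_\infty+\frac2{3-\theta}\Big(D+\frac{\ln4}{k\theta}\Big)\le\frac14\ln\|v\|_\infty+D+1 .
\]
Finally, (\ref{choice}) and Lemma \ref{heavy} give
\[
\ln M_\rho(u)\le\Big(C+\frac14\Big)c(\Pi)-\frac\gamma8|U|\ln r+\frac{6C(|U|+1)\ln r}k+1\le(C+1)\,c(\Pi)
\]
for large $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
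Let $h:=\lceil64/\gamma\rceil$. If $N(\Pi)\ge k^h\ge2r$, then Lemma \ref{poly} gives
\[
M_{r^{\gamma/32}}(\Pi p)\le r^{2r}\le e^{c(\Pi)}.
\]
So $P_h(\gamma/32,1)$ holds. Applying Lemma \ref{root} $h$ times gives $P_0(a,C)$, where $a>0$ and $C$ depend only on $\eta$. Now take the empty recipe, whose cost is $\kappa$, and note that $r^a\ge2$ for large $r$.
\end{proof}

\section{Quantum Lower Bound via Shrinkage}\label{QUANT}

The last two sections combine into a statement that does not mention parity.

\begin{theorem}[Shrinkage]\label{shrink}
For every $\eta\in(0,1/2]$ there are constants $C$ and $r_0$ with the following property. Let $p$ be the acceptance probability of a $T$-query quantum algorithm on $n$ bits, let $\G$ be hereditary, and let $r_0\le r\le n$. Except with probability $2^{1-r}$, an $r$-random subcube is either inadmissible or contains a subcube $\sigma\in\G$ such that
\begin{enumerate}
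\item[(a)] $\sigma$ has at least $r/4$ free variables, and
\item[(b)] at every point of $\sigma$, the function $p$ is within $1/12$ of a single polynomial of degree at most
\[
C\Big((r^\eta+\ln n)\frac{rT}n+\ln n\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be the regular subcube from Proposition \ref{switch}. By Proposition \ref{analytic} and Cauchy's estimate for $\tau\mapsto p|_\sigma(\tau z)$, the degree-$j$ part of $p|_\sigma$ is at most $2^{-j}e^{O(\kappa)}$ in absolute value at every Boolean point $z$. So we may truncate at degree $O(\kappa)$.
\end{proof}

\begin{theorem}\label{main}
For every fixed $\eta\in(0,1/2]$, and all $\varepsilon\in[2^{-n},1/4]$,
\[
\Qb(\WP_{n,\varepsilon})=\Omega\left(\frac n{\log^{1/2+\eta}(1/\varepsilon)\,\log^2n}\right).
\]
If $\log_2(1/\varepsilon)\ge(\log n)^{1/\eta}$, then $\Qb(\WP_{n,\varepsilon})=\Omega(n/\log^{1/2+\eta}(1/\varepsilon))$.
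\end{theorem}

\begin{proof}
Take a $T$-query algorithm, and let $\G$ be its family of dense subcubes. Put $r:=\lceil C'(K+\ln^2n)\rceil$, where $C'$ is a sufficiently large constant depending on $\eta$. We may assume that $n$ is large.

If $r>n$, then $K=\Omega(n)$. Lemma \ref{huang}, applied to the whole cube with $f=p$, gives $2T\ge\sqrt n/13$, which suffices.

Otherwise, since $2^{1-r}<\varepsilon$, Lemma \ref{dense} and Theorem \ref{shrink} produce a dense subcube satisfying (a) and (b). By Lemma \ref{huang},
\[
\frac{\sqrt r}{26}\le C\Big((r^\eta+\ln n)\frac{rT}n+\ln n\Big).
\]
For $C'\ge(52C)^2$, the term $C\ln n$ is at most half of the left side. Therefore
\[
T=\Omega\left(\frac n{\sqrt r\,(r^\eta+\ln n)}\right).
\]
In general $r=O(K\log^2n)$, which gives the first bound. Under the additional hypothesis, $r=O(K)$ and $\ln n=O(K^\eta)$, which gives the second.
\end{proof}

For total functions, Theorem \ref{main} says that Fourier coefficients decay at a nearly Gaussian rate.

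\begin{corollary}
Fix $\eta\in(0,1)$. Let $f:\{\pm1\}^n\to\{\pm1\}$ have a bounded-error quantum algorithm making $T\ge1$ queries. Then for every $S$ with $|S|\ge2$,
\[
|\hat f(S)|\le O(1)\cdot\exp\left(-\Omega\left(\Big(\frac{|S|}{T\log^2|S|}\Big)^{2-\eta}\right)\right).
\]
\end{corollary}

\begin{proof}
For some assignment to the variables outside $S$, either $f$ or $-f$ agrees with parity on at least a $(1+|\hat f(S)|)/2$ fraction of the remaining inputs. Apply Theorem \ref{main} on $|S|$ bits, with $\eta/4$ in place of $\eta$.
\end{proof}

\section{Open Problems}

For quantum algorithms, what remains is to prove $\Omega(n/\sqrt K)$ exactly. Our two losses have separate causes. The factor $K^\eta$ comes from Lemma \ref{heavy}, which needs $L$ to be a power of $r$. The factors of $\log n$ come from the smoothing in Lemma \ref{smallball}.

We close with three further questions.

\begin{enumerate}
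\item[(1)] What is $\Rb(\WP_{n,2^{-n}})$? It lies between $n^{0.5148}$ and $n^{0.754}$, up to constants. By Theorem \ref{rand}, the answer would settle the randomized problem for every $\varepsilon$.

\item[(2)] Does Theorem \ref{shrink} hold for all bounded polynomials of degree $T$? Lemma \ref{parseval} is the only place where we use more about quantum algorithms than that.

\item[(3)] Does Theorem \ref{rand} have a quantum counterpart? In other words, can the restricted function in Theorem \ref{shrink} be computed with few quantum queries, and not merely approximated in low degree?
\end{enumerate}

\end{document}
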